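# Marginal-matched Gaussian cavity equations for nonlinear stochastic dynamics, with a sharp error bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Nonlinear stochastic dynamics on a tree is solved exactly by cavity messages that are functionals of entire trajectories. The Gaussian Expansion Cavity Method (GECaM) replaces them by means, responses and correlations. It is exact for linear dynamics with additive noise, but its extension to other models has no error estimate. We give a non-perturbative closure that uses the same messages and allows nonlinear forces, state-dependent noise and nonlinear transmitted signals. Each site is solved in the presence of all its neighbours, and one incoming message is then removed by an exact Gaussian identity. The resulting equations have a unique solution, with positive semidefinite covariances, at all times and coupling strengths. On trees they are exact for linear drift with any quadratic noise variance. For a nonlinearity of size $\varepsilon$, we prove that their error is at most of order $\varepsilon^2\sum_k|J_{ik}|^3$, or $\varepsilon^2\sum_kJ_{ik}^4$ for sign-symmetric dynamics. The bound is uniform in system size and degree, and also in time at weak coupling. Both orders are attained. The closures previously proposed for GECaM already err at first order in $\varepsilon$.

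## 1 Introduction

Networks of coupled stochastic differential equations (SDEs) describe neural activity, ecosystems and the exchange of wealth. On dense random networks, dynamical mean-field theory (DMFT) reduces them to a single site driven by a Gaussian field. On sparse networks a site has few neighbours, and the field acting on it is in general not Gaussian.

The dynamic cavity method [1] handles this by passing distributions over trajectories. For diffusions, exact descriptions at the level of paths are given by the local-field equations of Lacker, Ramanan and Wu [2], by the sparse DMFT of Metz for directed networks [3], and by its recent extension to reciprocal networks by Metz and Pérez Castillo [4]. With reciprocal edges, a message in [4] is a path law conditioned on another path. The equations there close on two-time functions in the linear Gaussian case, and finite-memory approximations are assessed numerically.

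Tarabolo and Dall'Asta [5] derived the GECaM equations by truncating the messages at second order in the couplings, extending the dynamical TAP equations of [6] to sparse graphs. Related Gaussian truncations appear in [7] and, for quantum spins, in [8]. In [5], nonlinear forces and multiplicative noise are treated by one-loop corrections on the cavity graph. A non-perturbative closure and the treatment of nonlinear couplings are left open.

The present work gives such a closure and determines its accuracy. Its key feature is that the nonlinearity of a site is evaluated in the full marginal and never in a cavity marginal. This gains a power of the nonlinearity at no cost in the order of the couplings. We know of no earlier proved bound of this kind for nonlinear dynamics with reciprocal couplings.

Matching the full marginal and dividing out a message is the principle of expectation propagation and adaptive TAP [9,10], which has also been used for inference on continuous-time processes [11]. It underlies the local self-energy of quantum DMFT [12], including its versions for the Bethe lattice [13] and for $\varphi^4$ theory [14]. Formal cumulant corrections to static expectation propagation were derived in [15]. Splitting a nonlinear unit into a linear response and an uncorrelated residual is also classical; see [16] for a recent use in dense networks. Our contributions are the causal cavity equations for SDEs, their well-posedness, and the sharp error bound. The proof adapts Lindeberg's replacement method [17] to branches of a tree.

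Section 2 derives the closure and states the main theorems. Section 3 treats multiplicative noise and the cubic force, and shows that the bound is sharp. The main theorems are proved in the Supplemental Material.

### 1.1 Notation

The graph $G$ is finite, and $\partial i$ is the set of neighbours of $i$. Two-time kernels act as integral operators on $[0,T]$. A kernel $A(t,s)$ is causal if it vanishes for $s>t$. If it is also bounded, $1+A$ is invertible by its Neumann series. We write $\langle\cdot\rangle$ for expectation and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Constants $c$ may change from line to line.

## 2 Methods

### 2.1 Gaussian messages for nonlinear dynamics

We consider the Itô equations

$$dx_i=\Big[f_i(x_i)+\sum_{k\in\partial i}J_{ik}y_k\Big]dt+\sigma_i(x_i)\,dW_i,\qquad y_i=\phi_i(x_i),\tag{1}$$

with independent Brownian motions $W_i$. The couplings need not be symmetric. The model of [5] has $\phi_i(x)=x$. We want the mean $\mu_i$ and covariance $C_i$ of $y_i$, and the response $R_i(t,s)=\delta\langle y_i(t)\rangle/\delta h(s)$ to a field $h$ added to the drift of site $i$.

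A message from $k$ to $i$ is a continuous triple $(\mu_{k\setminus i},R_{k\setminus i},C_{k\setminus i})$, with $R_{k\setminus i}$ causal. We call it *realizable* if $C_{k\setminus i}$ is positive semidefinite. It then represents the random map $h\mapsto\xi_{k\setminus i}+R_{k\setminus i}h$, where $\xi_{k\setminus i}$ is a Gaussian process with mean $\mu_{k\setminus i}$ and covariance $C_{k\setminus i}$.

Replacing every neighbour of $i$ by an independent map of this form gives the *impurity process*

$$dz=\Big[f_i(z)+\sum_{k\in\partial i}\big(J_{ik}\xi_{k\setminus i}+\gamma_{ik}\phi_i(z)\big)\Big]dt+\sigma_i(z)\,dW_i,\qquad\gamma_{ik}=J_{ik}J_{ki}R_{k\setminus i},\tag{2}$$

with $z(0)=x_i(0)$. Suppose that the site is linear, meaning $f_i=-\lambda_ix$, $\phi_i=x$ and $\sigma_i$ constant. Omitting $k=j$ in (2) then gives the map $h\mapsto\xi^L+R^Lh$, where

$$R^L=\Big(\partial_t+\lambda_i-\sum_{k\ne j}\gamma_{ik}\Big)^{-1},\qquad\xi^L=R^L(\cdot,0)x_i(0)+R^L\Big(\sigma_i\dot W_i+\sum_{k\ne j}J_{ik}\xi_{k\setminus i}\Big).\tag{3}$$

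Taking this as the message from $i$ to $j$ gives the GECaM equations [5]. On a tree they are exact, since (3) eliminates one site of a linear system at a time.

### 2.2 The marginal-matched closure

For a nonlinear site we keep all the terms in (2). From now on $(\mu_i,R_i,C_i)$ denotes the mean, response and covariance of $\phi_i(z)$. With $P=(1+R_i\gamma_{ij})^{-1}$, the outgoing message is

$$\begin{aligned}\mu_{i\setminus j}&=P\,(\mu_i-J_{ij}R_i\mu_{j\setminus i}),\\R_{i\setminus j}&=P\,R_i,\\C_{i\setminus j}&=P\,\big(C_i-J_{ij}^2R_iC_{j\setminus i}R_i^\top\big)P^\top.\end{aligned}\tag{4}$$

Equations (2) and (4) define the closure. They require one impurity problem per site and have three elementary properties.

**(P1) The update preserves realizability.** Gaussian integration by parts gives $\mathrm{Cov}(\phi_i(z),\xi_{j\setminus i})=J_{ij}R_iC_{j\setminus i}$. Hence $\mu_{i\setminus j}$ and $C_{i\setminus j}$ are the mean and covariance of the process

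$$\zeta=P\big(\phi_i(z)-J_{ij}R_i\xi_{j\setminus i}\big).\tag{5}$$

**(P2) Two opposite messages reproduce the marginal.** Couple independent copies of them through $y_i=\xi_{i\setminus j}+R_{i\setminus j}(J_{ij}y_j+h)$ and $y_j=\xi_{j\setminus i}+R_{j\setminus i}J_{ji}y_i$. Since $P=1-R_{i\setminus j}\gamma_{ij}$, the solution is

$$y_i=P^{-1}\xi_{i\setminus j}+R_i(J_{ij}\xi_{j\setminus i}+h).$$

By (4), its moments are $(\mu_i,R_i,C_i)$.

**(P3) A linear site performs the GECaM update.** In this case $z=\xi^L+R^L(J_{ij}\xi_{j\setminus i}+\gamma_{ij}z)$. It follows that $P=1-R^L\gamma_{ij}$, $R_{i\setminus j}=R^L$ and $\zeta=\xi^L$.

### 2.3 Well-posedness and accuracy

Write

$$f_i=-\lambda_ix+\varepsilon\bar f_i(x),\qquad\sigma_i=\sigma_i^0+\varepsilon\bar\sigma_i(x),\qquad\phi_i=x+\varepsilon\bar\phi_i(x),\qquad0\le\varepsilon\le1.\tag{6}$$

We make the following assumptions throughout.

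- The barred functions and their first eight derivatives are continuous and bounded by $L(1+|x|)^L$. Also $|\lambda_i|,|\sigma_i^0|\le L$.
- For some real $\lambda$ and some $\beta\ge 0$, we have $\lambda_i\ge\lambda$, $f_i'\le-\lambda$, $|\sigma_i'|\le\beta$ and $|\phi_i'|\le1$.
- The $x_i(0)$ are Gaussian, possibly deterministic, with $\langle x_i(0)^2\rangle\le L$. They are independent of each other and of the noise.

Since $\varepsilon=1$ is allowed, the nonlinearity need not be weak. Cubic forces, linear multiplicative noise and $\phi=\tanh$ are all covered.

In general we set $q=1$. We may instead take $q=2$ if the dynamics is *sign-symmetric*: $f_i$ and $\phi_i$ are odd, $\sigma_i$ is even, and $\langle x_i(0)\rangle=0$. With $w_{ik}=\max(|J_{ik}|,|J_{ki}|)$, define $\alpha$ and $\delta$ by

$$\max_i\sum_kw_{ik}^q\le\alpha^q,\qquad\delta=\max_i\sum_kw_{ik}^{q+2}.\tag{7}$$

**Theorem 1.** *On every finite graph and for every $T$, equations (2) and (4) have exactly one solution in continuous realizable messages. Iteration from zero messages converges to it uniformly on $[0,T]$.*

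Let $\Delta$ denote the exact value for (1) minus the value given by the closure. The error at a site $o$ is

$$\mathcal E_o(T)=\sup_{t,t'\le T}\Big(|\Delta\mu_o(t)|+|\Delta C_o(t,t')|+\int_0^t|\Delta R_o(t,s)|\,ds\Big).$$

**Theorem 2.** *(a) If $G$ is a tree, then at every site*

$$\mathcal E_o(T)\le c\,\varepsilon^2\delta,\tag{8}$$

*where $c$ depends only on $L,\lambda,\alpha,\beta$ and $T$.*

*(b) If $\lambda>0$, there are $\alpha_0>0$ and $c$, depending only on $L$ and $\lambda$, such that (8) holds on trees for all $T$ whenever $\alpha,\beta\le\alpha_0$.*

*(c) On a general graph, suppose that the ball of radius $r$ around $o$ induces a tree. Then (a) and (b) hold with an extra term $c'2^{-r}$. The constant $c'$ may also depend on $\max_i\sum_kw_{ik}$ and on $T$. For $q=1$, under the hypotheses of (b), it is independent of $T$.*

For degree $K$ and couplings of size $1/K$, the bound is $\varepsilon^2/K^2$ in general and $\varepsilon^2/K^3$ in the sign-symmetric case. For sign-symmetric dynamics with couplings $\pm K^{-1/2}$, where memory and coloured noise remain of order one, it is $\varepsilon^2/K$. No average over disorder is taken. Part (c) transfers the bound to typical sites of large random regular graphs (RRGs).

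## 3 Results

### 3.1 Exact solution with state-dependent noise

**Theorem 3.** *Let $f_i$ be affine, let $\phi_i(x)=x$, and let $g_i=\sigma_i^2/2$ be a polynomial of degree at most two. Then the closure reduces to GECaM with the noise strengths*

$$D_i(t)=g_i(\mu_i(t))+\tfrac12g_i''\,C_i(t,t),\tag{9}$$

*and it is exact on every tree.*

*Proof.* Equation (2) is a linear Volterra equation driven by the martingale $\int\sigma_i(z)\,dW_i$. This martingale is centred and uncorrelated with $z(0)$ and with the $\xi_{k\setminus i}$. Its covariance is that of additive noise of strength $\langle g_i(z(t))\rangle=D_i(t)$. Thus $(\mu_i,R_i,C_i)$ are the moments of a linear site with that noise, and (P3) gives the first claim.

On a tree, GECaM returns the exact site moments of the network with additive noises $D_i(t)$. Let $A$ be the drift matrix of this network. Its equal-time covariance matrix obeys

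$$\dot Q=AQ+QA^\top+2\,\mathrm{diag}\,D_i(t),\qquad Q_{ii}=C_i(t,t).$$

After inserting (9), this is the equation that Itô's formula gives for (1). The means agree and the equation is linear in $Q$, so the covariances agree. In both systems the responses and two-time correlations then follow by applying $e^{At}$. ∎

The variance in (9) is the full one, even in the equations for the cavity messages.

### 3.2 The Bouchaud–Mézard model

On a $K$-regular graph with $K\ge3$, the model of [18] has $J_{ik}=J$, $f=-KJx$ and noise amplitude $\sigma x$. We start from $x_i(0)=1$, so that $\mu=1$. The messages do not depend on the edge and describe the infinite regular tree.

Let $R_{ol}(t)$ be the propagator of that tree, and put $R=R_{oo}$. Since $\sum_lR_{ol}(t)^2=R(2t)$, equation (9) gives, for $m=1+C(t,t)$,

$$m(t)=1+\sigma^2\int_0^tR\big(2(t-s)\big)\,m(s)\,ds.$$

The cavity response $R_c$ has integral $1/((K-1)J)$, so $\int_0^\infty R=(K-1)/(JK(K-2))$. The variance therefore stays bounded exactly when

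$$\sigma^2<\sigma_c^2=\frac{2JK(K-2)}{K-1},\tag{10}$$

and it then tends to $\sigma^2/(\sigma_c^2-\sigma^2)$. Here the system size goes to infinity before the time.

This threshold is an instance of the classical $L^2$ criterion for directed polymers (see [19]). What is new is that the closure reproduces it. The adiabatic approximation [20] gives the larger value $2J(K-1)$. The one-loop closure of [5] gives $1/\int R_c^2$, which also exceeds (10) for every $K$, because $R_c(t)^2\le R(t)^2<R(2t)$ for $t>0$.

### 3.3 Cubic force: comparison with cavity-matched closures

Take $f=-\lambda x-\varepsilon x^3$, $\sigma=\sqrt{2D}>0$, $\phi=x$ and $x_i(0)=0$, on a tree with symmetric nonnegative couplings. A cavity-matched scheme computes the message from $l$ to $j$ from the nonlinear site with $j$ removed. This is done at Hartree level in [5], whose conclusions propose doing it by sampling.

To first order in $\varepsilon$, both versions give $R_o$ as the response of a linear network. Each site $l\ne o$ has the rate $\lambda+3\varepsilon C^0_{l\setminus\pi(l)}(t,t)$, where $\pi(l)$ is its neighbour towards $o$ and the superscript means $\varepsilon=0$. At $o$ we allow the scheme to use the full variance. Expanding the exact response gives instead the rate $\lambda+3\varepsilon C_l^0(t,t)$ at every site. The error of the scheme in $R_o(t,s)$ is therefore

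$$-3\varepsilon\sum_{l\ne o}\int_s^tR^0_{ol}(t-t')\big[C^0_l-C^0_{l\setminus\pi(l)}\big](t',t')\,R^0_{lo}(t'-s)\,dt'+O(\varepsilon^2).\tag{11}$$

The propagators are nonnegative and increase with the couplings, so no terms cancel. For $k\in\partial o$,

$$R^0_{ok}(t)\ge J_{ok}te^{-\lambda t},\qquad\big[C^0_k-C^0_{k\setminus o}\big](t,t)\ge2D\int_0^tR^0_{ko}(t')^2dt'.$$

Hence the coefficient of $\varepsilon$ in (11) is at least $c(t,s)\sum_kJ_{ok}^4$ in absolute value, with $c(t,s)>0$ for $t>s$. By Theorem 2, the new closure has error $O(\varepsilon^2\delta)$ and so gains a full power of $\varepsilon$.

The difference is visible in the critical line on an RRG. The calculation in this paragraph is formal: it assumes a stationary state obeying the fluctuation–dissipation theorem. Let tildes denote integrated responses. The impurity then has weight

$$\exp\big\{-[(\lambda-KJ^2\tilde R_c)z^2/2+\varepsilon z^4/4]/D\big\},$$

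and $\tilde R=\langle z^2\rangle/D$. Equation (4) gives $\tilde R^{-1}=\tilde R_c^{-1}-J^2\tilde R_c$, and the uniform mode becomes unstable at $(K-1)J\tilde R_c=1$. These relations fix the critical line by a one-dimensional integral, as in [14] for the hypercubic lattice. To first order,

$$\lambda_c=KJ-\frac{3D\varepsilon\,(K-1)}{JK(K-2)}.$$

This agrees with first-order perturbation theory on the whole tree. For $K=3$ the shift is $2D\varepsilon/J$, whereas [5] obtains $3D\varepsilon/(2J)$.

### 3.4 Sharpness of the bound

Consider a star with centre $o$ and $K$ leaves, with $J_{ok}=J>0$ and $J_{ko}=0$. Take $f=-x-\varepsilon x^3$, $\sigma=\sqrt2$ and $\phi=x$. Let $\mu^0$ and $C^0$ be the mean and covariance of an isolated linear site. By Wick's theorem, the cumulants of a leaf of orders $n=3,4$ are

$$\langle x(t_1)\cdots x(t_n)\rangle_c=-6\varepsilon\sum_{a=1}^n\int_0^{t_a}e^{-(t_a-s)}\mu^0(s)^{4-n}\prod_{b\ne a}C^0(s,t_b)\,ds+O(\varepsilon^2).\tag{12}$$

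All higher cumulants are $O(\varepsilon)$.

Let $Y$ solve the equation of the centre without its cubic term. Then

$$x_o(t)=Y(t)-\varepsilon\int_0^te^{-(t-s)}Y(s)^3ds+\varepsilon^2\mathcal P_t(Y)+O(\varepsilon^3),$$

with $\mathcal P_t$ polynomial. The closure replaces $Y$ by the Gaussian process with the same mean and covariance. This changes averages of polynomials by $O(\varepsilon)$. Therefore

$$\begin{aligned}\Delta\mu_o(t)&=-\varepsilon\int_0^te^{-(t-s)}\langle Y(s)^3\rangle_c\,ds+O(\varepsilon^3)&&\text{if }x_i(0)=1,\\\Delta C_o(t,t)&=-2\varepsilon\int_0^te^{-(t-s)}\langle Y(t)Y(s)^3\rangle_c\,ds+O(\varepsilon^3)&&\text{if }x_i(0)=0.\end{aligned}$$

The $n$-th cumulant of $Y$ is $KJ^n$ times an integral of (12) against a positive kernel. The two errors are thus $c_q(t)\,\varepsilon^2KJ^{q+2}+O(\varepsilon^3)$ for $q=1$ and $q=2$ respectively, with $c_q(t)>0$ independent of $K$ and $J$. Since $\delta=KJ^{q+2}$, the bound (8) is attained.

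The example also limits other schemes. Any scheme that sees the leaves only through their means and covariances gives the same answer for this star and for the star with Gaussian leaves. It must make at least half of this error on one of the two.

## 4 Conclusions

Messages made of means, responses and correlations describe nonlinear dynamics on sparse graphs with a controlled error, provided that moments are matched on the full marginal. The closure contains GECaM, extends its exactness to quadratic state-dependent noise, and admits nonlinear transmitted signals. Its error has the order of the first non-Gaussian effect that such messages cannot carry.

The constants in Theorem 2 are not explicit. Uniformity in time is proved only for weak coupling and weak state dependence of the noise, so the theorem makes no claim about aging. Condition (7) does not hold uniformly on graphs with unbounded degrees and fixed couplings. We have not tested the closure numerically.

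## References

1. I. Neri and D. Bollé, J. Stat. Mech. P08009 (2009).
2. D. Lacker, K. Ramanan and R. Wu, *Marginal dynamics of interacting diffusions on unimodular Galton-Watson trees*, arXiv:2009.11667.
3. F. L. Metz, Phys. Rev. Lett. **134**, 037401 (2025).
4. F. L. Metz and I. Pérez Castillo, *Dynamical cavity method for continuous-time complex systems on sparse random graphs*, arXiv:2606.08689.
5. M. Tarabolo and L. Dall'Asta, *Gaussian approximation of dynamic cavity equations for linearly-coupled stochastic dynamics*, SciPost Phys. **19**, 019 (2025).
6. B. Bravi, P. Sollich and M. Opper, J. Phys. A **49**, 194003 (2016).
7. G. Semerjian, L. F. Cugliandolo and A. Montanari, J. Stat. Phys. **115**, 493 (2004).
8. M. Chertkov, *Driven quantum stars as controlled primitives for real-time spin dynamics*, arXiv:2607.10899.
9. T. P. Minka, *Expectation propagation for approximate Bayesian inference*, Proc. UAI (2001).
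10. M. Opper and O. Winther, Phys. Rev. E **64**, 056131 (2001).
11. B. Cseke, D. Schnoerr, M. Opper and G. Sanguinetti, *Expectation propagation for continuous time stochastic processes*, arXiv:1512.06098.
12. A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).
13. V. Dobrosavljević and G. Kotliar, Phys. Rev. Lett. **78**, 3943 (1997).
14. O. Akerlund, P. de Forcrand, A. Georges and P. Werner, *Dynamical mean field approximation applied to quantum field theory*, arXiv:1305.7136.
15. M. Opper, U. Paquet and O. Winther, J. Mach. Learn. Res. **14**, 2857 (2013).
16. D. G. Clark, *Linear equivalence of nonlinear recurrent neural networks*, arXiv:2604.23489.
17. S. Chatterjee, *A generalization of the Lindeberg principle*, Ann. Probab. **34**, 2061 (2006).
18. J.-P. Bouchaud and M. Mézard, Physica A **282**, 536 (2000).
19. C. Cosco, I. Seroussi and O. Zeitouni, *Directed polymers on infinite graphs*, arXiv:2010.09503.
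20. T. Ichinomiya, Phys. Rev. E **86**, 036111 (2012).
21. E. Rio, J. Theor. Probab. **22**, 146 (2009).

# Supplemental Material

## S1 Norms and a linear estimate

We prove parts (a) and (b) of Theorem 2 together. Hölder's inequality is used a bounded number of times, and every induction over the tree keeps the exponent $p$ fixed. Only exponents $2\le p\le p_*$ therefore occur, where $p_*$ depends on $L$ alone. We omit $p$ from the notation.

Choose $\nu$ so that

$$\Lambda:=\lambda-\nu-p_*\beta^2>0,\qquad\kappa:=\alpha/\Lambda\le1/(100\sqrt{p_*}).$$

In case (a), take $\nu$ negative and large enough that also $\Lambda\ge1$. In case (b), take $\nu=\lambda/2$ and $\alpha_0$ small enough that also $\Lambda\ge\lambda/4$.

For a trajectory $Y$ and a causal kernel $U$, set

$$[Y]=\sup_te^{\min(\nu,0)t}\|Y(t)\|_p,\qquad[U]=\sup_{t,s_1,\dots,s_n}e^{\nu(t-\min_as_a)}\|U(t;s_1,\dots,s_n)\|_p.$$

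*Bounded* means having norm at most $c$. In case (b), a bounded kernel is integrable in $s_1,\dots,s_n$ uniformly in $t$, and no constant depends on $T$.

Let $\ell$ solve $\dot\ell=-\lambda\ell+2\alpha^2\ell*\ell$ with $\ell(0)=1$. In terms of Catalan numbers,

$$\ell(t)=e^{-\lambda t}\sum_{n\ge0}\mathrm{Cat}_n\frac{(2\alpha^2t^2)^n}{(2n)!}\le e^{-(\lambda-3\alpha)t}.$$

A kernel dominated by $\ell(t-s)$ therefore acts with norm at most $2/\Lambda$.

Consider, for $t\ge s$, the linear system

$$dv_l=\Big[\hat f_lv_l+\sum_kJ_{lk}\hat\phi_kv_k+\Gamma_l(\hat\phi_lv_l)+F_l\Big]dt+\big[\hat\sigma_lv_l+H_l\big]dW_l.\tag{S1}$$

Its coefficients are adapted, with $\hat f_l\le-\lambda$, $|\hat\phi_l|\le1$ and $|\hat\sigma_l|\le\beta$. The memory kernels satisfy $|\Gamma_l|\le\alpha^2\ell$. Let $V=\|v_l(t)\|_p$, and let $F'$ collect the last three drift terms. Itô's formula gives

$$V\dot V\le-(\lambda-p\beta^2)V^2+V\|F'\|_p+p\|H_l\|_p^2.$$

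The weighted $V$ thus decreases whenever it exceeds $[F']/\Lambda+\sqrt{p/\Lambda}\,[H_l]$. Hence

$$[v_l]\le\|v_l(s)\|_p+\Lambda^{-1}\Big(\sum_kw_{lk}[v_k]+[F_l]\Big)+2\kappa^2[v_l]+c[H_l].\tag{S2}$$

For both values of $q$ we have $\sum_kw_{lk}^2\le\alpha^2$. On a tree the matrix $w$ then has $\ell^2$ operator norm at most $2\alpha$. To see this, sum $2w_{lk}|u_lu_k|\le w_{lk}^2u_l^2/\alpha+\alpha u_k^2$ over parents $l$ and children $k$. Writing $|v|^2=\sum_l[v_l]^2$, we obtain

$$|v|\le2\big(|v(s)|+\Lambda^{-1}|F|+c|H|\big).\tag{S3}$$

Differences and derivatives of solutions obey systems of the form (S1). Applying (S3) to difference quotients justifies the differentiations in $L^p$ below.

Finally, let $Y_k$ be independent trajectories, centred if $q=2$. Then

$$\Big[\sum_kJ_{ik}Y_k\Big]\le\sqrt p\,\alpha\max_k[Y_k].\tag{S4}$$

For $q=1$ this is the triangle inequality. For $q=2$ it follows from the inequality $\|\sum Z_k\|_p^2\le(p-1)\sum\|Z_k\|_p^2$ for independent centred variables [21].

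## S2 A priori bounds and proof of Theorem 1

Let $\mathcal M$ be the set of continuous realizable messages with $|R(t,s)|\le\ell(t-s)$ and $[\xi]\le B$ for $p=2$. If $q=2$ we also require $\mu=0$. This set is convex and closed.

**Lemma 1.** *For a suitable constant $B$, the update (2), (4) preserves $\mathcal M$.*

*Proof.* The fundamental solution of $dU=f_i'(z)U\,dt+\sigma_i'(z)U\,dW_i$ started at time $s$ is positive. Its conditional mean is at most $e^{-\lambda(t-s)}$. Variation of constants gives

$$|R_i|\le\bar R:=(\partial_t+\lambda-\alpha^2\ell)^{-1}\le\ell.$$

Expanding $P$ in its Neumann series then gives

$$|R_{i\setminus j}|\le(1-\alpha^2\bar R\ell)^{-1}\bar R=(\partial_t+\lambda-2\alpha^2\ell)^{-1}=\ell.$$

In particular $P=1-R_{i\setminus j}\gamma_{ij}$ has norm at most 2.

Write $f_i(z)=f_i(0)+\hat fz$, and similarly for $\sigma_i$ and $\phi_i$. Estimates (S3) and (S4) give $[z]\le c+4\kappa B$. By (5), $[\zeta]\le c+12\kappa B$, which is at most $B$ for $B=2c$.

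Realizability is (P1). Continuity follows from $L^p$ continuity of $z$ and of its first variation. If $q=2$, the means vanish by symmetry. ∎

A *hybrid* is the system (1) on a set $S$ that induces a tree, with independent messages from $\mathcal M$ attached, as in (2), to some of the edges leaving $S$. The impurity is a hybrid with one site. Given a root $i\in S$, add an adapted input $h$ to its drift and write $X(h)=y_i$. Let $X^{(n)}(h)$ be the kernel of the $n$-th derivative in $h$. Let $R^0$ be the response of the same hybrid with $\varepsilon=0$ on $S$.

**Lemma 2.** *Every hybrid satisfies $[X(h)-X(h')]\le(2/\Lambda)[h-h']$. For bounded $h$, all the $x_l$ are bounded, and*

$$[X^{(1)}]\le2,\qquad[X^{(1)}-R^0]\le c\varepsilon,\qquad[X^{(n)}]\le c\varepsilon\quad(2\le n\le7).$$

*Proof.* The first claim is (S3) applied to the difference of two solutions. The same estimate reduces boundedness to the case $h=0$.

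Let $m$ be the largest $[x_l]$ in the hybrid and in all the hybrids obtained from it by deleting edges. Each neighbour $k\in S$ of a site $l$ is the root of a smaller hybrid $X_k$, and $y_k=X_k(J_{kl}y_l)$. The $X_k(0)$ are independent, and centred if $q=2$. By (S4) and the first claim,

$$\Big[\sum_{k\in S}J_{lk}y_k\Big]\le\big(\sqrt p\,\alpha+2\alpha\kappa\big)(m+c).$$

The attached Gaussian fields are bounded. Applying (S3) to the single site $l$ gives $m\le c+m/2$, so $m\le c$.

The first variation $v$ solves (S1) without forcing, starting from a unit vector. Hence $|v|\le2$. Its difference from the variation at $\varepsilon=0$ is forced by

$$F=\varepsilon\bar f'(x)v+\varepsilon(J+\Gamma)\bar\phi'(x)v,\qquad H=\varepsilon\bar\sigma'(x)v.$$

Both have norm at most $c\varepsilon$.

A variation of order $n\ge2$ starts from zero. Each of its forcing terms is $\varepsilon$ times a polynomially bounded function of some $x_l$, times at least two lower variations at $l$, possibly acted on by $J+\Gamma$. The factor containing the earliest time supplies the exponential weight. Since $\sum_la_l^2b_l^2\le\sum_la_l^2\sum_lb_l^2$, Hölder's inequality, (S3) and induction on $n$ bound the variation by $c\varepsilon$. Composition with $\phi_i$ adds terms of the same type. ∎

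*Proof of Theorem 1.* Take two families of messages in $\mathcal M$. Let $d(t)$ be their largest difference at time arguments not exceeding $t$. Interpolate linearly between them with a parameter $\theta$. Let $\dot m$, $\dot\Gamma$ and $\dot\Sigma$ be the $\theta$-derivatives of the mean, memory kernel and covariance of the field in (2).

For $O=y(t_1)$ or $O=y(t_1)y(t_2)$, where $y=\phi_i(z)$, Gaussian interpolation gives

$$\partial_\theta\langle O\rangle=\int\big\langle O^{(1)}(s)\,(\dot m+\dot\Gamma y)(s)\big\rangle ds+\frac12\iint\langle O^{(2)}(s,s')\rangle\,\dot\Sigma(s,s')\,ds\,ds'.$$

One further derivative in the input gives the corresponding formula for $R_i$. By Lemma 2, the site moments differ by at most $c\int_0^td$. The same bound holds for the outgoing messages, because in (4) the incoming message always appears under a time integral against $R_i$.

Successive iterates therefore differ by at most $c(cT)^n/n!$ and converge to a solution in $\mathcal M$. Any two continuous realizable solutions are bounded on $[0,T]$, so they obey the same estimate with a larger constant. Gronwall's lemma gives uniqueness. ∎

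## S3 True branches are close to their messages

From now on the messages are those of the solution. A *branch on $i\to j$* is a hybrid rooted at $i$, with $j\notin S$ and with a message on every edge leaving $S$ except $(i,j)$. The message from $i$ to $j$ itself counts as the branch with $S=\emptyset$.

**Lemma 3.** *A branch $X$ on $i\to j$ can be coupled with $\xi_{i\setminus j}$ so that*

$$\mathcal N(h)=X(h)-\xi_{i\setminus j}-R_{i\setminus j}h$$

*and its kernels of orders 1 to 7 have norm at most $c\varepsilon$ for bounded $h$. In this coupling, Brownian increments remain independent of the past.*

*Proof.* **One site.** Let $z^0$ and $R_i^0$ refer to the impurity with $\varepsilon=0$ and the same messages and noises. By (S3) and Lemma 2,

$$[\phi_i(z)-z^0]\le c\varepsilon,\qquad[R_i-R_i^0]\le c\varepsilon.$$

By (P3), formulas (4) and (5) applied to $z^0$ return the pair $(\xi^L,R^L)$ of (3). With $P^0=(1+R_i^0\gamma_{ij})^{-1}$, we have $P-P^0=-P(R_i-R_i^0)\gamma_{ij}P^0$. It follows that

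$$[\zeta-\xi^L]\le c\varepsilon,\qquad[R_{i\setminus j}-R^L]\le c\varepsilon.\tag{S5}$$

**Kernels.** Let $X_k$, for $k\in\partial i\setminus j$, be the sub-branches, with linear responses $R_k^0$. As in Lemma 1, induction from the leaves shows that $R^0$ and $R^L$ are dominated by $\ell$. The resolvent identity reads

$$R^0-R^L=R^0\sum_{k\ne j}J_{ik}J_{ki}\,(R_k^0-R_{k\setminus i})\,R^L.$$

Together with (S5), it gives

$$[R^0-R_{i\setminus j}]\le c\varepsilon+4\kappa^2\max_k[R_k^0-R_{k\setminus i}].$$

By induction $[R^0-R_{i\setminus j}]\le c\varepsilon$. Lemma 2 now yields the bounds on the kernels of $\mathcal N$. In particular, $[\mathcal N(h)-\mathcal N(0)]\le c\varepsilon$ for bounded $h$, and this bound scales linearly with the size of $h$.

**Zero input.** Suppose that the sub-branches have been coupled independently. Suppose also that each $\xi_{k\setminus i}$ is jointly Gaussian with the noises, initial values and attached fields of $X_k$. Let $\omega$ be the Gaussian family formed by all of these, together with $W_i$ and $x_i(0)$.

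Run (2) with these $\xi_{k\setminus i}$ and a fresh $\xi_{j\setminus i}$, and form $\zeta$. Define $(\xi_{i\setminus j},\omega)$ to be the Gaussian family with the same first and second moments as $(\zeta,\omega)$. This leaves the law of $\omega$ unchanged, and by (P1) it gives $\xi_{i\setminus j}$ the right law. Moreover $\xi_{i\setminus j}(t)$ is uncorrelated with later Brownian increments, hence independent of them.

The process $\xi^L$ is affine in $\omega$, so $\xi_{i\setminus j}-\xi^L$ is Gaussian. By (S5), its norm is at most $c\varepsilon$ for each $p$.

In the branch at $h=0$, the difference $x_i-\xi^L$ solves a one-site equation (S1) with $H=\varepsilon\bar\sigma_i(x_i)$ and

$$F=\varepsilon\bar f_i(x_i)+\varepsilon\sum_{k\ne j}\gamma_{ik}\bar\phi_i(x_i)+\sum_{k\ne j}J_{ik}\mathcal N_k(J_{ki}y_i).$$

We have $[\mathcal N_k(J_{ki}y_i)-\mathcal N_k(0)]\le c\varepsilon w_{ik}$. The $\mathcal N_k(0)$ are independent, and centred if $q=2$. Therefore (S3) and (S4) give

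$$[\mathcal N(0)]\le c\varepsilon+2\sqrt p\,\kappa\max_k[\mathcal N_k(0)].$$

Induction completes the proof. ∎

## S4 Replacing one branch

Fix an edge $(i,k)$ and write $w=w_{ik}$. Let $X$ be a branch on $k\to i$, and let $Z$ be an independent branch on $i\to k$. Using Lemma 3, set

$$X_a(h)=\xi_{k\setminus i}+R_{k\setminus i}h+a\,\mathcal N(h),\qquad0\le a\le1,$$

and define $Z_b$ in the same way. The value 0 gives the message and the value 1 gives the branch. For $|\tau|\le1$, couple the two sides by

$$y_i=Z_b(\tau J_{ik}y_k+h_i),\qquad y_k=X_a(\tau J_{ki}y_i+h_k).\tag{S6}$$

Both maps have Lipschitz constant at most $2/\Lambda$. Thus (S6) is a contraction and has a unique bounded solution.

For $l=i,k$, let $M_l(a,b,\tau)$ collect three quantities, evaluated at $h_i=h_k=0$: the mean $\langle y_l(t)\rangle$, the second moment $\langle y_l(t)y_l(t')\rangle$, and the response $\partial_\theta\langle y_l(t)\rangle$ to a probe $h_l=\theta\chi$. Let $|M|_t$ be their supremum over times at most $t$ and deterministic probes $|\chi|\le1$.

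For nondecreasing $E$, put $\mathcal IE(t)=\int_0^tE$ in case (a) and $\mathcal IE(t)=E(t)$ in case (b). Integrating $E(\max_as_a)$ against a bounded kernel gives at most $c\,\mathcal IE(t)$.

**Lemma 4.** *Let $E(t)=|M_k(1,0,1)-M_k(0,0,1)|_t$. Then*

$$|M_i(1,1,1)-M_i(0,1,1)|_t\le c\,w^q\,\mathcal IE(t)+c\,\varepsilon^2w^{q+2}.$$

*Proof.* **Step 1: derivatives.** Differentiate (S6) in $a$, $b$, $\tau$ and $\theta$. The highest derivative solves a linear system with the same contraction constant. Its forcing consists of kernels of order at most 7 applied to lower derivatives.

An explicit derivative in $a$ or $b$ produces $\mathcal N$ or one of its kernels, and so a factor $\varepsilon$ by Lemma 3. An explicit derivative in $\tau$ produces $J_{ik}$ or $J_{ki}$. Induction on the order gives

$$|\partial_a^{n_1}\partial_b^{n_2}\partial_\tau^nM_l|_t\le c\,\varepsilon^{n_1+n_2}w^n,\qquad n_1,n_2\le1,\quad n\le4.\tag{S7}$$

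Define

$$\begin{aligned}\Phi(\tau)&=M_i(1,1,\tau)-M_i(0,1,\tau)-M_i(1,0,\tau)+M_i(0,0,\tau),\\\psi(\tau)&=M_k(1,0,\tau)-M_k(0,0,\tau).\end{aligned}$$

Then $|\Phi^{(n)}|\le c\varepsilon^2w^n$, $|\psi^{(n)}|\le c\varepsilon w^n$ and $|\psi(1)|_t=E(t)$.

If $q=2$, then for $a=0,1$ the map $X_a$ has the same law as $h\mapsto-X_a(-h)$. This substitution reverses the signs of $\tau$ and $y_k$. All means vanish, so $\Phi$ and $\psi$ are even in $\tau$.

**Step 2: Gaussian receiver.** Take $b=0$ and $\tau=1$. Drop the label $i\setminus k$ from the message, so that $y_i=\xi+R(J_{ik}y_k+h_i)$. The process $y_k$ depends on $\xi$, $h_i$ and $h_k$ only through $J_{ki}(\xi+Rh_i)+h_k$. Let $\hat R$ be its mean response to $h_k$.

The mean of $y_i$ is then $\mu+J_{ik}R\langle y_k\rangle$, and its response is $R+J_{ik}J_{ki}R\hat RR$. By Gaussian integration by parts, its second moment is

$$\langle\xi\xi^\top\rangle+J_{ik}^2R\langle y_ky_k^\top\rangle R^\top+Q+Q^\top,\qquad Q=J_{ik}R\big(\langle y_k\rangle\mu^\top+J_{ki}\hat RC\big).$$

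These expressions are affine in $M_k$. The terms of first order in the coupling contain $\langle y_k\rangle$, which vanishes if $q=2$. Hence

$$|M_i(1,0,1)-M_i(0,0,1)|_t\le c\,w^q\,\mathcal IE(t).\tag{S8}$$

It remains to bound $\Phi(1)$.

**Step 3: Taylor coefficients.** At $\tau=0$ the two sides are independent, so $\Phi(0)=0$. At that point

$$\partial_\tau y_i=J_{ik}Z_b^{(1)}[y_k],\qquad\partial_\tau^2y_i=J_{ik}^2Z_b^{(2)}[y_k,y_k]+2J_{ik}J_{ki}Z_b^{(1)}\big[X_a^{(1)}[y_i]\big].$$

Averages factorize between the two sides. Thus $\partial_\tau M_i$ is linear in the mean of $X_a(0)$. Likewise $\partial_\tau^2M_i$ is linear in its second moment and its mean response. These are the components of $M_k(a,0,0)$.

The coefficients are averages of products of $Z_b$ and its kernels. By Lemma 3, they change by at most $c\varepsilon$, in the weighted norm, between $b=0$ and $b=1$. Writing $\psi_\mu$ for the mean component of $\psi$, we obtain

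$$|\Phi'(0)|_t\le c\,\varepsilon w\,\mathcal I|\psi_\mu(0)|(t),\qquad|\Phi''(0)|_t\le c\,\varepsilon w^2\,\mathcal I|\psi(0)|(t).\tag{S9}$$

**Step 4: passing from $\tau=1$ to $\tau=0$.** Suppose first that $q=2$. Evenness gives $|\psi(0)|\le E+c\varepsilon w^2$. Taylor's theorem and (S9) give

$$|\Phi(1)|\le\tfrac12|\Phi''(0)|+c\varepsilon^2w^4\le c\,\varepsilon w^2\,\mathcal IE+c\,\varepsilon^2w^4.$$

Now suppose that $q=1$. Then $|\psi(0)|\le E+c\varepsilon w$. The derivative $\psi_\mu'(0)$ is the response component of $\psi(0)$ applied to the probe $J_{ki}\mu_{i\setminus k}$. Therefore

$$|\psi_\mu(0)|\le E+cw(E+c\varepsilon w)+c\varepsilon w^2\le cE+c\varepsilon w^2.$$

Taylor's theorem and (S9) give

$$|\Phi(1)|\le|\Phi'(0)|+\tfrac12|\Phi''(0)|+c\varepsilon^2w^3\le c\,\varepsilon w\,\mathcal IE+c\,\varepsilon^2w^3.$$

In either case, adding (S8) proves the lemma. ∎

## S5 Proof of Theorem 2

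Let $S$ be the whole tree in parts (a) and (b), and the ball of radius $r$ in part (c). Root it at $o$.

For $i\in S$, form the hybrid made of $i$ and its descendants in $S$, with messages on all outgoing edges, including the edge to the parent. Let $E_i(t)$ be the distance $|\cdot|_t$ between the moments of $y_i$ in this hybrid and those of the impurity at $i$.

If $k$ is a child of $i$, property (P2) identifies $M_k(0,0,1)$ with the moments of the impurity at $k$. Hence $E_k$ is the function $E$ of Lemma 4, with $X$ the branch formed by $k$ and its descendants.

Start from the impurity at $i$, and replace the messages of its children by their branches one at a time. Each replacement is covered by Lemma 4, with $Z$ the remainder of the current hybrid. Summing over the children and using (7),

$$E_i(t)\le c\,\alpha^q\,\mathcal I\max_{k\text{ child of }i}E_k(t)+c\,\varepsilon^2\delta.\tag{S10}$$

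At a leaf of $S$ we have $E_i=0$.

In case (a), induction from the leaves gives $E_i(t)\le c\varepsilon^2\delta\exp(c\alpha^qt)$. In case (b), the constant in (S10) depends only on $L$ and $\lambda$. Decrease $\alpha_0$ until $c\alpha_0^q\le\frac12$, and induction gives $E_i\le2c\varepsilon^2\delta$ at all times. When $G$ is a tree, the hybrid at $o$ is the original system. Since the means are bounded, $\mathcal E_o\le cE_o$. This proves (a) and (b).

For (c), it remains to compare the hybrid on the ball with the dynamics on $G$. Put $\alpha_1=\max_i\sum_kw_{ik}$, and decrease $\nu$ if necessary so that $\Lambda\ge8\alpha_1$. For $q=1$ no change is needed. Taking the maximum over sites in (S2) shows that the trajectories on $G$ are bounded. Since $w$ has operator norm at most $\alpha_1$, estimate (S3) and the kernel bounds of Lemma 2 hold on $G$ as well.

Drive both systems with the same noises and initial values, and with the probe $\theta\chi$ at $o$, where $|\theta|\le1$. At distance less than $r$ from $o$ their equations coincide. For the difference $v$ of the two solutions, (S2) gives

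$$[v_l]\le\tfrac14\max_{k\in\partial l}[v_k]$$

at those sites. Hence $[v_o]\le c'4^{-r}$, which controls the means and covariances.

As a function of $\theta$, the difference of the two means is bounded by $c'4^{-r}$, and its second derivative is bounded by $c'$. A difference quotient with step $2^{-r}$ bounds its first derivative at $\theta=0$ by $c'2^{-r}$. This controls the response and completes the proof. ∎
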